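\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathrsfs,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\bb}{\mathbin{\boxtimes\boxtimes}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PT}{\mathscr{P}_{\mathbb{T}^{2}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{uniform limit theorems\\ for bi-free products of unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare a multiplicative bi-free convolution of two-faced families of $d$ unitaries with the convolution of the accompanying compound Poisson laws. If all the means of the factors have modulus at least $1-\eps$, then the moments indexed by a word $w$ differ by at most $Cd^{2}|w|^{2}\eps$, whatever the number of factors. No commutation or nondegeneracy is assumed, and the orders in $\eps$ and $|w|$ are optimal. For commuting pairs, this extends the Khintchine theorem and the convergence criteria of Huang and Wang to every limit on the torus, with an optimal Wasserstein bound. Without commutation, the limit laws form the closed semigroup generated by the infinitely divisible laws with nonzero means, and they need not be infinitely divisible.
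\end{abstract}
\maketitle

\section{introduction}

This paper studies long products of bi-free unitaries, each of which is close in distribution to a scalar. Our aim is to remove two hypotheses from their limit theory: that certain moments of the limit do not vanish, and that the left variables commute with the right ones.

For a single unitary, the freely infinitely divisible laws were found in \cite{BV}. Khintchine's theorem, which identifies them with the limits of infinitesimal arrays, is in \cite{BB}, and convergence criteria are in \cite{BW,CG1}. Huang and Wang \cite{HW} carried this theory over to commuting pairs by means of Voiculescu's partial $S$-transform \cite{V3}. Their Theorems 3.4 and 4.2 give the criteria and Khintchine's theorem for limits in the class $\PT^{\times}$ of probability measures on $\T^{2}$ under which $s$, $t$ and $st$ have nonzero means. Outside this class they treat the convergence of identically distributed rows to the uniform law. Hasebe and Huang \cite{HH} later described the infinitely divisible measures outside $\PT^{\times}$, and compared the bi-free and classical limit theorems for limits inside it. For the additive theory, see \cite{HHW} and, without commutation, \cite{Gao}.

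We work with any finite two-faced family of $d$ unitaries, and with Hilbert spaces in place of transforms. To a law $\varphi_{k}$ we attach a rotated compound Poisson law $\pi_{k}$, as in the classical method of accompanying laws \cite{GK}. Our main result, Theorem \ref{main}, states that
\begin{equation}\label{intro}
\left|(\varphi_{1}\bb\cdots\bb\varphi_{n})(w)-(\pi_{1}\bb\cdots\bb\pi_{n})(w)\right|\leq Cd^{2}|w|^{2}\eps
\end{equation}
for every word $w$ in the unitaries and their inverses. Here $C$ is an absolute constant, and $1-\eps$ is the least modulus of a mean of one of the factors. This is a uniform limit theorem in the spirit of Kolmogorov \cite{Kol}; for additive free convolution powers, approximation by infinitely divisible laws is studied in \cite{CG2}. The main point is that $n$ does not appear. The natural error in replacing a single factor has order $\eps^{2}$, and the sum of such bounds need not be small when a mean of the product tends to zero. We control all the replacements together by one approximate intertwiner between free product spaces.

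Section 2 treats a single factor. Section 3 proves \eqref{intro} and deduces that a bi-free convolution on $\T^{2}$ lies within Wasserstein distance $C\sqrt{\eps}$ of an infinitely divisible measure. Examples \ref{ex1} and \ref{ex2} show that the orders $\eps$, $|w|^{2}$ and $\sqrt{\eps}$ are optimal, for any choice of infinitely divisible approximants. In Section 4, Theorem \ref{general} describes the limit laws of arbitrary two-faced families, while Theorems \ref{khin} and \ref{crit} give Khintchine's theorem and the convergence criteria on $\T^{2}$ with no restriction on the limit.

Commutation, on the other hand, cannot be dropped from Khintchine's theorem in its usual form. As soon as $d\geq2$, some limit law is not infinitely divisible (Proposition \ref{ce1}). For six unitaries the opposite inclusion can fail too (Proposition \ref{ce2}). We do not decide whether an infinitely divisible noncommuting \emph{pair} with a vanishing mean is always a limit law, nor whether the factor $d^{2}$ in \eqref{intro} is needed.

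\section{preliminaries}

\subsection{Laws and their convolution}

Fix a set $X$ of $d\geq1$ generators, each declared to be left or right. Let $\mathbb{F}$ be the free group on $X$, with word length $|w|$. A \emph{model} $(H,u,\xi)$ is a unitary representation $u$ of $\mathbb{F}$ on a Hilbert space $H$ together with a unit vector $\xi$. Its \emph{law} is the function $\varphi(w)=\ip{u(w)\xi}{\xi}$. Thus laws are the joint $*$-distributions of two-faced families of $d$ unitaries. They form a convex set, compact and metrizable under pointwise convergence.

Given models $(H_{k},u_{k},\xi_{k})$ with laws $\varphi_{k}$, $1\leq k\leq n$, put $H_{k}^{\circ}=H_{k}\ominus\C\xi_{k}$ and form the free product
\[
H=\C\xi\oplus\bigoplus_{r\geq1}\ \bigoplus_{k_{1}\neq k_{2}\neq\cdots\neq k_{r}}H_{k_{1}}^{\circ}\otimes\cdots\otimes H_{k_{r}}^{\circ}.
\]
For distinct indices, we view $H_{k_{1}}\otimes\cdots\otimes H_{k_{r}}$ as a subspace of $H$ by erasing the factors $\xi_{k}$. The same rule identifies $H$ with $H_{k}\otimes H'$, where $H'$ is spanned by $\xi$ and the tensors whose first index is not $k$. The left action is $\lambda_{k}(T)=T\otimes1$, and the right action $\rho_{k}$ is defined likewise at the other end. Put
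\[
U(x)=\lambda_{1}(u_{1}(x))\cdots\lambda_{n}(u_{n}(x))\quad\text{or}\quad U(x)=\rho_{1}(u_{1}(x))\cdots\rho_{n}(u_{n}(x)),
\]
according as $x\in X$ is left or right. The law of $(H,U,\xi)$ is the \emph{bi-free convolution} $\varphi_{1}\bb\cdots\bb\varphi_{n}$. By \cite{V1}, this operation is associative, and its value at a word is a universal polynomial in finitely many values of the factors. In particular it is continuous. For $d=1$ it is the commutative free convolution $\boxtimes$ on $\T$.

A law is \emph{infinitely divisible} if it has a convolution root of every order. These laws form a closed set $\mathscr{I}$, since roots have convergent subsequences.

If $X=\{x,y\}$ with $x$ left and $y$ right, the laws that factor through $\mathbb{Z}^{2}$ are the probability measures on $\T^{2}$. They form a closed convex subsemigroup $\PT$. This semigroup is commutative: that follows from \cite[Proposition 2.5 and Corollary 2.9]{HW} on the dense subset $\PT^{\times}$, and then everywhere by continuity.

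We use two alphabets, each with $d+1$ letters:
\[
A_{+}=\{1\}\cup\{x:x\text{ left}\}\cup\{x^{-1}:x\text{ right}\},\qquad A_{-}=\{g^{-1}:g\in A_{+}\}.
\]
In any model we write $\xi^{g}=u(g)\xi$, we let $p^{g}$ be the projection onto $\C\xi^{g}$, and we put $q^{g}=1-p^{g}$. From the definitions,
\begin{equation}\label{vec}
U(g)\xi=\xi_{1}^{g}\otimes\cdots\otimes\xi_{n}^{g}\quad(g\in A_{+}),\qquad U(g)\xi=\xi_{n}^{g}\otimes\cdots\otimes\xi_{1}^{g}\quad(g\in A_{-}).
\end{equation}
Hence $\varphi\mapsto\varphi(h^{-1}g)$ is multiplicative whenever $g$ and $h$ lie in the same alphabet. This covers the means $\varphi(x)$ and, on $\PT$, the mean of $st$. If $n=2$ and $\varphi_{1}(g)=\varphi_{2}(g)=0$ for a letter $g$, then
\begin{equation}\label{zero}
U(g)^{p}\xi=(U(g)\xi)^{\otimes p},\qquad p\geq1.
\end{equation}
In particular, the free convolution of two laws on $\T$ with mean zero is the uniform law $\mathrm{m}$. The formula for the second moment of a product of free variables shows that, for fixed $x\in X$,
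\begin{equation}\label{kappa}
\kappa(\varphi)=\varphi(x^{2})/\varphi(x)^{2}-1
\end{equation}
is additive under convolution of laws with $\varphi(x)\neq0$.

A character $\chi$ of $\mathbb{F}$ acts as a rotation: $\chi\bb\varphi=\varphi\bb\chi=\chi\varphi$. The trivial character $\mathbf{1}$ is the unit. Call $\varphi$ \emph{centered} if $\varphi(x)\geq0$ for all $x\in X$. Every law is a rotation of a centered one. Set
\[
\eps(\varphi)=\max_{x\in X}\,(1-|\varphi(x)|),\qquad\varphi[\theta]=(1-\theta)\mathbf{1}+\theta\varphi\quad(0\leq\theta\leq1).
\]
Then $\varphi[\theta][\theta']=\varphi[\theta\theta']$, and $\eps(\varphi[\theta])=\theta\eps(\varphi)$ if $\varphi$ is centered.

\subsection{A distance between isometries}

For isometries $J,J':H\to K$, let
\[
\Delta(J,J')=\|J^{*}J'-1\|^{1/2}.
\]
We have $\|J-J'\|^{2}\leq2\Delta(J,J')^{2}$ and
\[
J^{*}J''-1=(J^{*}J'-1)+(J'^{*}J''-1)+(J-J')^{*}(J''-J'),
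\]
so $\Delta$ is a metric. It is invariant under composition with unitaries on either side. A \emph{random isometry} is a family of isometries $J_{\omega}:H\to K_{\omega}$ indexed by a finite probability space. We identify it with the isometry $v\mapsto(\mathbb{P}(\omega)^{1/2}J_{\omega}v)_{\omega}$ into $\bigoplus K_{\omega}$, so that $\Delta(J,J')^{2}=\|\E J_{\omega}^{*}J'_{\omega}-1\|$.

We shall use two kinds of \emph{test functions} $f$, each with a weight $[f]$. The first is a word $w$, with $[w]=|w|^{2}$. The second, allowed when all the laws in question belong to $\PT$, is a trigonometric polynomial $f$ of degree at most $N$ in each variable, where $N\geq1$, with $[f]=72N^{2}\|f\|_{\infty}$. The next lemma is an estimate of Korovkin type.

\begin{lem}\label{kor}
Let $(H,U,\xi)$ and $(K,V,J\xi)$ be models with laws $\varphi$ and $\psi$, where $J:H\to K$ is an isometry. If $\Delta(V(x)J,JU(x))^{2}\leq\delta$ for all $x\in X$, then $|\psi(f)-\varphi(f)|\leq\delta[f]$ for every test function $f$.
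\end{lem}

\begin{proof}
Unitary invariance and the triangle inequality give $\Delta(V(w)J,JU(w))\leq|w|\sqrt{\delta}$, that is, $\|J^{*}V(w)J-U(w)\|\leq\delta|w|^{2}$. This settles the case of words.

For a polynomial $f$, identify $i\in\mathbb{Z}^{2}$ with the word $x^{i_{1}}y^{i_{2}}$, and put $a_{i}=U(i)\xi$ and $b_{i}=V(i)J\xi-Ja_{i}$. Then $\|b_{i}\|^{2}\leq2\delta|i|^{2}$ and $\|J^{*}b_{i}\|\leq\delta|i|^{2}$. Let $S$ and $S'$ be the sets of integer points in $[-N,N]^{2}$ and $[-2N,2N]^{2}$. We have
\[
|S|\,(\psi(f)-\varphi(f))=\sum_{i\in S,\,j\in S'}\widehat{f}(j-i)\big(\ip{J^{*}b_{j}}{a_{i}}+\ip{a_{j}}{J^{*}b_{i}}+\ip{b_{j}}{b_{i}}\big).
\]
The matrix $(\widehat{f}(j-i))$ has norm at most $\|f\|_{\infty}$. So the right side has modulus at most $(16+4+16)N^{2}\delta\|f\|_{\infty}\sqrt{|S||S'|}$, and $|S'|\leq4|S|$.
\end{proof}

\subsection{Splitting one factor}

\begin{defn}
A model $(\widetilde{H},\widetilde{u},\widetilde{\xi})$ is a \emph{$\delta$-dilation} of $(H,u,\xi)$ if there are isometries $R^{g}:H\to\widetilde{H}$, $g\in A_{+}\cup A_{-}$, such that:
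\begin{enumerate}
\item[(R1)] $R^{g}\xi^{g}=\widetilde{\xi}^{g}$;
\item[(R2)] $|\ip{(R^{h*}R^{g}-1)v}{v}|\leq\delta\ip{(q^{g}+q^{h})v}{v}$ for all $v\in H$, whenever $g$ and $h$ lie in the same alphabet;
\item[(R3)] $\|R^{g*}\widetilde{u}(g)R^{1}-u(g)\|\leq\delta$.
\end{enumerate}
\end{defn}

Every model is a $\delta$-dilation of itself, with $R^{g}=1$.

\begin{lem}\label{split}
Let $\varphi$ be centered with $\eps(\varphi)\leq\eps\leq1/2$, and let $\theta_{1},\theta_{2}\geq0$ have sum one. Every model $(H,u,\xi)$ of $\varphi$ has a $64\theta_{1}\theta_{2}\eps$-dilation with law $\varphi[\theta_{1}]\bb\varphi[\theta_{2}]$.
\end{lem}

\begin{proof}
The space $K_{j}=\C\oplus H$, with the representation $1\oplus u$ and the vector $\xi_{j}=\sqrt{1-\theta_{j}}\oplus\sqrt{\theta_{j}}\,\xi$, is a model of $\varphi[\theta_{j}]$. Let $(\widetilde{H},\widetilde{u},\widetilde{\xi})$ be the product of these two models. For $g\in A_{+}$, define an isometry into $K_{1}\otimes K_{2}\subset\widetilde{H}$ by
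\[
R^{g}\xi^{g}=\xi_{1}^{g}\otimes\xi_{2}^{g},\qquad R^{g}v=\sqrt{\theta_{1}}\,v\otimes\xi_{2}^{g}+\sqrt{\theta_{2}}\,\xi_{1}^{g}\otimes v\quad(v\perp\xi^{g}).
\]
For $g\in A_{-}$, follow this map by the flip onto $K_{2}\otimes K_{1}\subset\widetilde{H}$. The two definitions of $R^{1}$ agree, and (R1) is \eqref{vec}.

Let $g,h$ lie in the same alphabet. Put $G=\ip{\xi^{g}}{\xi^{h}}$, $z=G-1$ and $s=\sqrt{1-|G|^{2}}$. Then
\[
|\varphi(g)-G\varphi(h)|=|\ip{q^{h}\xi^{g}}{q^{h}\xi}|\leq s\sqrt{2\eps}.
\]
As $\varphi(g)$ and $\varphi(h)$ are real, $|\varphi(h)-G\varphi(g)|$ has the same bound. Adding, and using $\varphi(g)+\varphi(h)\geq1$, we get $|z|\leq s\sqrt{8\eps}$. Also $s\leq\|\xi^{g}-\xi^{h}\|\leq\sqrt{8\eps}$. Thus
\begin{equation}\label{zs}
|z|^{2}\leq8\eps s^{2},\qquad|z|\leq8\eps,\qquad s^{2}\leq8\eps.
\end{equation}
Write $v=a\xi^{g}+v'=b\xi^{h}+v''$ with $v'=q^{g}v$ and $v''=q^{h}v$. Since $\ip{\xi_{j}^{g}}{\xi_{j}^{h}}=1+\theta_{j}z$, expansion gives
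\begin{multline*}
\ip{R^{g}v}{R^{h}v}-\|v\|^{2}=\theta_{1}\theta_{2}\Big[z^{2}a\overline{b}+2z\big(\overline{b}\ip{v'}{\xi^{h}}+a\ip{\xi^{g}}{v''}\big)\\
+2z\ip{v'}{v''}+2\ip{v'}{\xi^{h}}\ip{\xi^{g}}{v''}\Big].
\end{multline*}
Let $Q=\|v'\|^{2}+\|v''\|^{2}$. From $\|p^{g}+p^{h}\|=1+|G|$ we obtain $s^{2}\|v\|^{2}\leq2Q$. Moreover, $|\ip{v'}{\xi^{h}}|\leq s\|v'\|$ and $|\ip{\xi^{g}}{v''}|\leq s\|v''\|$. By \eqref{zs}, the four terms in the bracket are bounded by $16\eps Q$, $32\eps Q$, $8\eps Q$ and $8\eps Q$. This proves (R2).

In (R3) the case $g=1$ is trivial. By interchanging the two factors or reversing all tensors, we may assume that $g$ is a left generator. The two operators in (R3) agree on $\xi$. For $v\perp\xi$, put $v_{1}=u(g)v$ and $c=\ip{\xi_{2}^{g}}{\xi_{2}}=1-\theta_{2}(1-\varphi(g))$. Then
\[
\widetilde{u}(g)R^{1}v=\sqrt{\theta_{2}}\,\xi_{1}^{g}\otimes v_{1}+c\sqrt{\theta_{1}}\,v_{1}\otimes\xi_{2}+\sqrt{\theta_{1}}\,\xi_{1}^{g}\otimes(\xi_{2}^{g}-c\xi_{2})\otimes v.
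\]
The last term is orthogonal to $K_{1}\otimes K_{2}$, and $v_{1}\perp\xi^{g}$. Hence $R^{g*}\widetilde{u}(g)R^{1}v=(\theta_{2}+\theta_{1}c^{2})v_{1}$. Finally, $0\leq\theta_{1}(1-c^{2})\leq2\theta_{1}\theta_{2}\eps$.
\end{proof}

\section{limit theorems}

Fix models $(H_{l},u_{l},\xi_{l})$, $1\leq l\leq n$, each with a $\delta$-dilation. Choose an index $k$ uniformly at random and dilate the $k$-th model only. We mark the resulting objects with a hat. Thus $\widehat{H}_{k}=\widetilde{H}_{k}$ and $\widehat{R}_{k}^{g}=R_{k}^{g}$, while $\widehat{H}_{l}=H_{l}$ and $\widehat{R}_{l}^{g}=1$ for $l\neq k$. Put
\[
\ell=d+1,\qquad\eta=(2\ell^{2}\delta/n)^{1/2}.
\]

By \eqref{vec}, an intertwiner should apply $R_{k}^{g}$ to the vector $U(g)\xi$, and it must do so for all letters $g$ at once. We let it guess $g$ from the preceding tensor factors. A guess is kept until it is refuted and is then redrawn, much as in the random replacement rule for paging \cite{RS}.

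For $a,b\in\{0,\ldots,n+1\}$, the \emph{string} $I=(a,b)$ lists the integers strictly between $a$ and $b$, in order from $a$ to $b$. Its alphabet is $A_{+}$ if $a<b$ and $A_{-}$ otherwise. Let $H_{I}$, $\xi_{I}^{g}$ and $p_{I}^{g}$ be the tensor products of $H_{l}$, $\xi_{l}^{g}$ and $p_{l}^{g}$ along $I$, with $H_{I}=\C$ if $I$ is empty. For each index $l$ and each alphabet, choose two uniform letters $\alpha_{l}$ and $\beta_{l}$, independently of one another and of all other choices. A string uses the letters drawn from its own alphabet. For $Z\subset I$, let $E_{I}(Z)$ be the projection whose $l$-th tensor factor is $q_{l}^{\alpha_{l}}$ if $l\in Z$ and $p_{l}^{\alpha_{l}}$ otherwise. These projections sum to one.

Given $Z$ and an initial guess $g$ in the alphabet of $I$, move along $I$. At the index $l$, replace the current guess by $\beta_{l}$ if it equals $\alpha_{l}$ and $l\in Z$, and keep it otherwise. Write $g_{t}$ for the guess held on arrival at $t$. It depends only on the data at the indices in $(a,t)$. Define a random isometry $J_{I}^{g}:H_{I}\to\widehat{H}_{I}$ by
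\[
J_{I}^{g}=\sum_{Z\subset(a,k)}E_{(a,k)}(Z)\otimes R_{k}^{g_{k}}\otimes1\quad\text{if }k\in I,\qquad J_{I}^{g}=1\quad\text{if }k\notin I,
\]
and put $J_{I}=J_{I}^{1}$.

We can decompose $H_{I}\ominus\C\xi_{I}^{g}$ orthogonally according to the first, or the last, factor that is orthogonal to $\xi_{t}^{g}$. This leads to two more random isometries $F_{I}^{g}$ and $L_{I}^{g}$. Both send $\xi_{I}^{g}$ to $\widehat{\xi}_{I}^{g}$, and for $t\in I$ and $v\in H_{t}\ominus\C\xi_{t}^{g}$,
\begin{align*}
F_{I}^{g}\big(\xi_{(a,t)}^{g}\otimes v\otimes y\big)&=\widehat{\xi}_{(a,t)}^{g}\otimes\widehat{R}_{t}^{g}v\otimes J_{(t,b)}y,&&y\in H_{(t,b)},\\
L_{I}^{g}\big(y\otimes v\otimes\xi_{(t,b)}^{g}\big)&=J_{(a,t)}y\otimes\widehat{R}_{t}^{g}v\otimes\widehat{\xi}_{(t,b)}^{g},&&y\in H_{(a,t)}.
\end{align*}

\begin{lem}\label{tensor}
For every string $I=(a,b)$ and every letter $g$ of its alphabet, we have $\Delta(F_{I}^{g},J_{I})\leq2\eta$ and $\Delta(L_{I}^{g},J_{I})\leq2\eta$.
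\end{lem}

\begin{proof}
Condition (R2) means that $\Re[c(R^{h*}R^{g}-1)]\leq\delta(q^{g}+q^{h})$ for all $c\in\T$. It therefore survives tensoring with a positive operator. Recall also that the norm of an operator is at most twice its numerical radius.

Fix a unit vector $v\in H_{I}$. Let $Z\subset I$ be a random set whose conditional distribution, given the letters $\alpha_{l}$, is $\|E_{I}(Z)v\|^{2}$. We take the pair $(\alpha,Z)$ independent of the letters $\beta_{l}$.

We first show that the initial guess matters little:
\begin{equation}\label{forget}
\Delta(J_{I}^{g},J_{I}^{h})\leq\eta.
\end{equation}
Let $B_{t}$ be the event that $g_{t}\neq h_{t}$, $\alpha_{t}\in\{g_{t},h_{t}\}$ and $t\in Z$. By (R2), and because $\alpha_{t}$ is uniform,
\begin{align*}
|\ip{(\E J_{I}^{h*}J_{I}^{g}-1)v}{v}|&\leq\frac{\delta}{n}\sum_{t\in I}\E\sum_{\substack{Y\subset(a,t)\\ g_{t}\neq h_{t}}}\ip{\big(E_{(a,t)}(Y)\otimes(q_{t}^{g_{t}}+q_{t}^{h_{t}})\otimes1\big)v}{v}\\
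&=\frac{\delta\ell}{n}\sum_{t\in I}\mathbb{P}(B_{t}),
\end{align*}
where the guesses in the inner sum are computed from $Y$. On $B_{t}$, exactly one of the two guesses is redrawn. With conditional probability $1/\ell$ it becomes equal to the other, and the two then stay equal. Such a merger happens at most once, so $\sum_{t}\mathbb{P}(B_{t})\leq\ell$. This proves \eqref{forget}.

The maps $J_{I}^{g}$ and $F_{I}^{g}$ agree on $\xi_{I}^{g}$. On the block $\xi_{(a,t)}^{g}\otimes(\xi_{t}^{g})^{\perp}\otimes H_{(t,b)}$, the guess $g$ cannot be refuted before $t$. The guess on leaving $t$ is $g'=\beta_{t}$ if $\alpha_{t}=g$, and $g'=g$ otherwise. So on this block $J_{I}^{g}$ is given by the formula for $F_{I}^{g}$, with $J_{(t,b)}^{g'}$ in place of $J_{(t,b)}$. Both maps carry each block into the corresponding block of $\widehat{H}_{I}$. Hence $\E F_{I}^{g*}J_{I}^{g}$ is block diagonal, with blocks $1\otimes\E J_{(t,b)}^{*}J_{(t,b)}^{g'}$. Since $g'$ is independent of $k$ and of the letters in $(t,b)$, \eqref{forget} gives $\Delta(F_{I}^{g},J_{I}^{g})\leq\eta$. A second use of \eqref{forget} proves the first assertion.

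If $k\notin I$, then $L_{I}^{g}=J_{I}=1$. If $k\in I$, then $L_{I}^{g}$ acts as $1\otimes R_{k}^{g}\otimes1$ on the range of $1\otimes p_{(k,b)}^{g}$, and as $J_{I}$ on its complement. Writing $h_{t}$ for the guesses started from the letter $1$, we get in this case
\[
L_{I}^{g*}J_{I}-1=\sum_{\substack{Y\subset(a,k)\\ h_{k}\neq g}}E_{(a,k)}(Y)\otimes(R_{k}^{g*}R_{k}^{h_{k}}-1)\otimes p_{(k,b)}^{g}.
\]
Apply (R2) and average. The terms with $q^{g}$ contribute at most $\delta/n$, since the projections $1\otimes q_{t}^{g}\otimes p_{(t,b)}^{g}$ are mutually orthogonal. In the other terms, bound $p_{(t,b)}^{g}$ by the product of the projections $p_{l}^{g}$ over those $l\in(t,b)$ with $\alpha_{l}=g$. This gives
\[
|\ip{(\E L_{I}^{g*}J_{I}-1)v}{v}|\leq\frac{\delta}{n}\Big(1+\ell\sum_{t\in I}\mathbb{P}(B'_{t})\Big),
\]
where $B'_{t}$ is the event that $\alpha_{t}=h_{t}\neq g$, $t\in Z$, and no $l\in Z\cap(t,b)$ has $\alpha_{l}=g$. This event is independent of $\beta_{t}$. On $B'_{t}\cap\{\beta_{t}=g\}$, the index $t$ is the last one with $h_{t}\neq g$. These intersections are therefore disjoint, and $\sum_{t}\mathbb{P}(B'_{t})\leq\ell$. We conclude that $\Delta(L_{I}^{g},J_{I})^{2}\leq2(1+\ell^{2})\delta/n\leq4\eta^{2}$.
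\end{proof}

We next pass from tensor products to the free product.

\begin{prop}\label{infl}
Let $\Phi$ be the bi-free convolution of the laws of the $n$ models, and let $\Phi_{t}$ be the same convolution with the $t$-th model replaced by its $\delta$-dilation. For every test function $f$,
\[
\Big|\sum_{t=1}^{n}(\Phi_{t}(f)-\Phi(f))\Big|\leq200\,\ell^{2}\delta\,[f].
\]
\end{prop}

\begin{proof}
Let $(H,U,\xi)$ be the product model. For $a,b\in\{0,\ldots,n+1\}$, let $H^{a,b}$ be spanned by $\xi$ and the tensors with first index $k_{1}\neq a$ and last index $k_{r}\neq b$. Thus $H^{a,b}=H$ if $a,b\in\{0,n+1\}$. Grouping the tensors by the turning points of the sequence $a,k_{1},\ldots,k_{r},b$, we obtain
\begin{equation}\label{zig}
H^{a,b}=\bigoplus H_{(a,t_{1})}\otimes H_{t_{1}}^{\circ}\otimes H_{(t_{1},t_{2})}\otimes\cdots\otimes H_{t_{j}}^{\circ}\otimes H_{(t_{j},b)}.
\end{equation}
The sum is over the sequences $a,t_{1},\ldots,t_{j},b$ in which each $t_{i}\in\{1,\ldots,n\}$ is strictly larger, or strictly smaller, than both of its neighbors. The summand with $j=0$ is $H_{(a,b)}$. By (R1), the formula
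\[
J^{a,b}=\bigoplus J_{(a,t_{1})}\otimes\widehat{R}_{t_{1}}^{1}\otimes J_{(t_{1},t_{2})}\otimes\cdots\otimes\widehat{R}_{t_{j}}^{1}\otimes J_{(t_{j},b)}
\]
defines a random isometry from $H^{a,b}$ to $\widehat{H}^{a,b}$, and $J^{0,0}\xi=\widehat{\xi}$.

Let $g$ be a left generator or $1$, and put $h=g^{-1}$. We claim that
\begin{equation}\label{claim}
\Delta\big(\widehat{U}(g)J^{n+1,0},\,J^{0,0}U(g)\big)\leq5\eta.
\end{equation}
Form $J'$ from $J^{n+1,0}$ by replacing the first factor $J_{I}$ of each summand by $F_{I}^{h}$. Form $J''$ from $J^{0,0}$ in the same way using $F_{I}^{g}$, and keep $J''\xi=\widehat{\xi}$. This makes sense because $h\in A_{-}$ and $g\in A_{+}$. In $J'^{*}J^{n+1,0}$ and $J''^{*}J^{0,0}$, all the other factors cancel for each outcome. So Lemma \ref{tensor} yields
\begin{equation}\label{two}
\Delta(J',J^{n+1,0})\leq2\eta,\qquad\Delta(J'',J^{0,0})\leq2\eta.
\end{equation}

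Write $H^{t,0}=H_{t}^{\downarrow}\oplus H_{t}^{\uparrow}$, where $H_{t}^{\uparrow}$ is spanned by the tensors with first index greater than $t$. The map $J^{t,0}$ respects this splitting. Decomposing the first factors in \eqref{zig} as in the definition of $F_{I}^{h}$ and $F_{I}^{g}$, we find
\begin{align*}
H&=\C\xi_{(n+1,0)}^{h}\oplus\bigoplus_{t=1}^{n}\xi_{(n+1,t)}^{h}\otimes\Big[\big((\xi_{t}^{h})^{\perp}\otimes H_{t}^{\downarrow}\big)\oplus\big(H_{t}^{\circ}\otimes H_{t}^{\uparrow}\big)\Big],\\
H&=\C\xi\oplus\bigoplus_{t=1}^{n}\xi_{(0,t)}^{g}\otimes\Big[\big(H_{t}^{\circ}\otimes H_{t}^{\downarrow}\big)\oplus\big((\xi_{t}^{g})^{\perp}\otimes H_{t}^{\uparrow}\big)\Big].
\end{align*}
The unitary $U(g)$ carries each block of the first line onto the corresponding block of the second. Indeed, it sends $\xi_{(n+1,0)}^{h}$ to $\xi$, and on the other blocks
\[
U(g)\big(\xi_{(n+1,t)}^{h}\otimes v\otimes y\big)=\xi_{(0,t)}^{g}\otimes u_{t}(g)v\otimes y.
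\]
Here the operators $\lambda_{l}(u_{l}(g))$ erase $\xi_{l}^{h}$ for $l=n,\ldots,t+1$, act on $v$ for $l=t$, and prefix $\xi_{l}^{g}$ for $l=t-1,\ldots,1$. The same holds with hats.

The maps $J'$ and $J''$ respect the first and the second decomposition, respectively. Each puts a hat on the leading vector and applies $J^{t,0}$ to $y$. On the middle factor, $J'$ applies $\widehat{R}_{t}^{h}$ in a $\downarrow$-block and $\widehat{R}_{t}^{1}$ in an $\uparrow$-block, whereas $J''$ applies $\widehat{R}_{t}^{1}$ and $\widehat{R}_{t}^{g}$. It follows that $(J''U(g))^{*}\widehat{U}(g)J'$ is block diagonal. It fixes $\xi_{(n+1,0)}^{h}$, and on the blocks with index $t$ it acts on the middle factor alone, by a compression of
\[
u_{t}(g)^{*}\widehat{R}_{t}^{1*}\widehat{u}_{t}(g)\widehat{R}_{t}^{h}\qquad\text{or}\qquad u_{t}(g)^{*}\widehat{R}_{t}^{g*}\widehat{u}_{t}(g)\widehat{R}_{t}^{1}.
\]
By (R3) for $h$ and for $g$, these operators are within $\delta$ of $1$. They equal $1$ unless $k=t$, which has probability $1/n$. Thus $\Delta(\widehat{U}(g)J',J''U(g))^{2}\leq\delta/n\leq\eta^{2}$. With \eqref{two}, this proves \eqref{claim}.

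Using \eqref{claim} for $g=1$ and for $g=x$, we obtain
\[
\Delta\big(\widehat{U}(x)J^{0,0},\,J^{0,0}U(x)\big)\leq10\eta
\]
for every left generator $x$. For a right generator, read all tensors from the other end. One then uses $J^{0,n+1}$ in place of $J^{n+1,0}$, and replaces the last factors by $L_{I}^{h}$ and $L_{I}^{g}$. The last strings of $H^{0,n+1}$ increase and those of $H^{0,0}$ decrease, in agreement with $h\in A_{+}$ and $g\in A_{-}$. So the second half of Lemma \ref{tensor} gives the same bound.

The direct sum of the representations $\widehat{U}$ over all outcomes has the law $\frac{1}{n}\sum_{t}\Phi_{t}$ at the vector $J^{0,0}\xi$. Now apply Lemma \ref{kor}, noting that $100\eta^{2}=200\ell^{2}\delta/n$.
\end{proof}

The main theorem follows by a replacement argument of Lindeberg type, in which small pieces are split off all the factors simultaneously. Put $C_{d}=12800(d+1)^{2}$.

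\begin{thm}\label{main}
For every centered law $\varphi$, the limit
\[
\mathrm{Poi}(\varphi)=\lim_{M\to\infty}\varphi[1/M]^{\bb M}
\]
exists, is infinitely divisible, and has nonzero means. Let $\varphi_{1},\ldots,\varphi_{n}$ be arbitrary laws. Write $\varphi_{k}=\chi_{k}\varphi_{k}^{\circ}$ with $\chi_{k}$ a character and $\varphi_{k}^{\circ}$ centered, and define the accompanying laws $\pi_{k}=\chi_{k}\mathrm{Poi}(\varphi_{k}^{\circ})$. Then
\[
\left|(\varphi_{1}\bb\cdots\bb\varphi_{n})(f)-(\pi_{1}\bb\cdots\bb\pi_{n})(f)\right|\leq C_{d}\,[f]\max_{1\leq k\leq n}\eps(\varphi_{k})
\]
for every test function $f$. In particular, \eqref{intro} holds.
\end{thm}

\begin{proof}
Suppose first that the $\varphi_{k}$ are centered and that $\eps=\max_{k}\eps(\varphi_{k})\leq1/2$. For $1\leq j\leq M$, let $\Psi_{j}$ be the convolution of the $2n$ laws
\[
\varphi_{1}[j/M],\ \varphi_{1}[1/M]^{\bb(M-j)},\ \ldots,\ \varphi_{n}[j/M],\ \varphi_{n}[1/M]^{\bb(M-j)},
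\]
in this order. For $j\geq2$, Lemma \ref{split} with $\theta_{2}=1/j$ gives a $64\eps/M$-dilation of a model of $\varphi_{k}[j/M]$, with law $\varphi_{k}[(j-1)/M]\bb\varphi_{k}[1/M]$. Dilate the remaining $n$ factors trivially. Replacing all the factors by their dilations turns $\Psi_{j}$ into $\Psi_{j-1}$.

The value at $f$ of a convolution of $2n$ laws is a fixed polynomial in finitely many of their moments. By Proposition \ref{infl} for a single factor, each of these moments changes by $O(1/M)$. By Taylor's formula, $\Psi_{j-1}(f)-\Psi_{j}(f)$ is the sum of the changes caused by replacing one factor alone, plus $O(1/M^{2})$. The implied constant depends only on $n$, $d$ and $f$. Proposition \ref{infl} for $2n$ factors now gives
\[
|\Psi_{j-1}(f)-\Psi_{j}(f)|\leq C_{d}[f]\,\eps/M+O(1/M^{2}).
\]
Summing over $j$, we obtain
\begin{equation}\label{limsup}
\limsup_{M\to\infty}\left|\big(\varphi_{1}[1/M]^{\bb M}\bb\cdots\bb\varphi_{n}[1/M]^{\bb M}\big)(f)-\Phi(f)\right|\leq C_{d}[f]\,\eps,
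\end{equation}
where $\Phi=\varphi_{1}\bb\cdots\bb\varphi_{n}$.

Let $\varphi$ be any centered law, and put $s_{M}=\varphi[1/M]^{\bb M}(w)$. For $r\geq2$, apply \eqref{limsup} to $r$ copies of $\varphi[1/r]$. This gives $\limsup_{M}|s_{rM}-s_{r}|\leq C_{d}|w|^{2}/r$. Along common multiples we deduce $|s_{r}-s_{r'}|\leq C_{d}|w|^{2}(1/r+1/r')$. Hence $\mathrm{Poi}(\varphi)$ exists. By its definition, it equals $\mathrm{Poi}(\varphi[1/r])^{\bb r}$ for every $r$, and its means are $\exp(\varphi(x)-1)$.

The asserted inequality now follows from \eqref{limsup} for centered laws with $\eps\leq1/2$, and it is trivial for $\eps>1/2$. In general, the characters $\chi_{k}$ rotate both convolutions in the same way, which does not affect the bound.
\end{proof}

On $\T^{2}$, the law $\mathrm{Poi}(\mu)$ is the compound Poisson law of rate one from \cite[Example 3.6]{HW}. Recall that the Wasserstein distance $W_{1}(\mu,\nu)$ is the supremum of $|\mu(f)-\nu(f)|$ over the $1$-Lipschitz functions $f$.

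\begin{cor}\label{wass}
There is an absolute constant $C$ such that, for any $\mu_{1},\ldots,\mu_{n}\in\PT$, the convolution $\nu$ of their accompanying laws is infinitely divisible in $\PT$ and
\[
W_{1}(\mu_{1}\bb\cdots\bb\mu_{n},\,\nu)\leq C\max_{1\leq k\leq n}\sqrt{\eps(\mu_{k})}.
\]
\end{cor}

\begin{proof}
The accompanying laws have roots of every order in $\PT$, and so does $\nu$, by commutativity. Let $f$ be $1$-Lipschitz with $f(1,1)=0$. Jackson's theorem provides trigonometric polynomials $f_{j}$, of degree at most $2^{j}$ in each variable, with $\|f-f_{j}\|_{\infty}=O(2^{-j})$. Apply Theorem \ref{main} to $f_{0}$ and to $f_{j}-f_{j-1}$ for $1\leq j\leq r$. With $\eps=\max_{k}\eps(\mu_{k})$, the two integrals of $f$ differ by $O(2^{r}\eps+2^{-r})$, where the constant is absolute. It remains to optimize in $r$.
\end{proof}

The following examples show that these bounds are sharp. It suffices to give them on $\T$, since the other generators may act trivially, and a marginal of a convolution of infinitely divisible laws is $\boxtimes$-infinitely divisible. Write $m_{p}$ for the $p$-th moment. Let $\mathrm{b}_{\theta}=(\delta_{e^{i\theta}}+\delta_{e^{-i\theta}})/2$, so that $\eps(\mathrm{b}_{\theta})\leq\theta^{2}/2$ and $\kappa(\mathrm{b}_{\theta})=-\tan^{2}\theta$ for $0\leq\theta<\pi/2$.

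\begin{example}\label{ex1}
The order $\eps$ is optimal already for words of length at most two. Consider
\[
\Lambda=|m_{2}-m_{1}^{2}|+|m_{1}|^{2}\log|m_{1}|^{2},
\]
a Lipschitz function of $(m_{1},m_{2})$. Every $\boxtimes$-infinitely divisible $\nu$ has $\Lambda(\nu)\leq0$. This is clear if $m_{1}=0$, for then $\nu=\mathrm{m}$. Otherwise, apply the general inequality $|m_{2}-m_{1}^{2}|\leq1-|m_{1}|^{2}$ to an $r$-th root. By \eqref{kappa}, $|\kappa(\nu)|\leq r(|m_{1}(\nu)|^{-2/r}-1)$, and we let $r\to\infty$. On the other hand, if $\tan^{2}\theta=1/n$, then
\[
\Lambda(\mathrm{b}_{\theta}^{\boxtimes n})=(1+1/n)^{-n}\big(1-n\log(1+1/n)\big)\geq\frac{1}{6en}\geq\frac{\eps(\mathrm{b}_{\theta})}{3e}.
\]
So one of the first two moments of $\mathrm{b}_{\theta}^{\boxtimes n}$ differs from that of $\nu$ by at least a fixed multiple of $\eps(\mathrm{b}_{\theta})$.
\end{example}

\begin{example}\label{ex2}
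There is a constant $K$ such that, for all $0<\theta<1/K$ and all $\boxtimes$-infinitely divisible $\nu$,
\[
\max_{1\leq p\leq K/\theta}|m_{p}(\nu)-m_{p}(\mathrm{b}_{\theta})|\geq1/K.
\]
Consequently $|w|^{2}$ cannot be replaced by $o(|w|^{2})$ in \eqref{intro}. Also $W_{1}(\mathrm{b}_{\theta},\nu)\geq\theta/K^{2}$, so Corollary \ref{wass} is sharp.

Indeed, suppose that the assertion fails for each integer $K\geq2$, with $\theta_{K}$ and $\nu_{K}$. Put $\psi_{K}(z)=\sum_{p\geq1}m_{p}(\nu_{K})z^{p}$. Then
\[
\theta_{K}\psi_{K}(e^{-\theta_{K}\zeta})\longrightarrow\int_{0}^{\infty}e^{-t\zeta}\cos t\,dt=\frac{\zeta}{1+\zeta^{2}}
\]
locally uniformly for $\Re\zeta>0$. For large $K$ the mean of $\nu_{K}$ is nonzero. By \cite{BV}, the inverse of $\psi_{K}/(1+\psi_{K})$ near zero then continues analytically to the unit disk, so $\psi_{K}$ is injective. The limit above is nonconstant and has a critical point at $\zeta=1$. This contradicts Hurwitz's theorem.
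\end{example}

\section{infinite divisibility}

\begin{defn}
An array of laws $\{\varphi_{nk}:n\geq1,\,1\leq k\leq k_{n}\}$ is \emph{infinitesimal} if $\max_{k}|1-\varphi_{nk}(x)|\to0$ for every $x\in X$. Let $\mathscr{L}$ be the set of limits of sequences
\begin{equation}\label{row}
\chi_{n}\bb\varphi_{n1}\bb\cdots\bb\varphi_{nk_{n}},
\end{equation}
where the array is infinitesimal and the $\chi_{n}$ are characters. Let $\mathscr{L}_{0}$ be the subset obtained from arrays with equal entries in each row.
\end{defn}

On $\T^{2}$ this is the infinitesimality condition of \cite{HW}, and the characters are the point masses. Let $\mathscr{I}^{\times}$ be the set of infinitely divisible laws with $\varphi(x)\neq0$ for all $x\in X$.

\begin{thm}\label{general}
For an infinitesimal array, the sequence \eqref{row} converges if and only if it converges after each $\varphi_{nk}$ is replaced by its accompanying law, and the limits agree. The class $\mathscr{L}$ is the closed semigroup generated by $\mathscr{I}^{\times}$. The class $\mathscr{L}_{0}$ is the closure of $\mathscr{I}^{\times}$, and so is contained in $\mathscr{I}$.
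\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{main}. Accompanying laws and their convolution powers lie in $\mathscr{I}^{\times}$, so $\mathscr{L}$ and $\mathscr{L}_{0}$ are contained in the sets described. Conversely, a law $\varphi\in\mathscr{I}^{\times}$ is a rotation of $\varphi_{n}^{\bb n}$ with $\varphi_{n}$ centered, and $\varphi_{n}(x)=|\varphi(x)|^{1/n}\to1$. Hence $\mathscr{I}^{\times}\subset\mathscr{L}_{0}$. A diagonal argument shows that $\mathscr{L}_{0}$ and $\mathscr{L}$ are closed, and concatenation of rows shows that $\mathscr{L}$ is a semigroup.
\end{proof}

In the next three results all laws, including convolution roots, belong to $\PT$. For $|c|\leq1$, let $\mathrm{m}_{c}$ be the distribution of $(S,\overline{S}T)$, where $S$ and $T$ are independent random points of $\T$, $S$ is uniform, and $\E T^{p}=c^{p}$ for $p\geq1$. Thus $T$ is constant or has a Poisson kernel as its density, and $\mathrm{m}_{0}=\mathrm{m}\otimes\mathrm{m}$. The degenerate infinitely divisible measures were described by Hasebe and Huang \cite{HH}. We include a short proof of the form we need.

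\begin{lem}\label{class}
Let $\nu\in\PT$ be infinitely divisible, with marginals $\nu^{(1)},\nu^{(2)}$. Let $a$, $b$, $c$ be the means of $s$, $t$, $st$ under $\nu$.
\begin{enumerate}
\item If $ab\neq0$, then $c\neq0$.
\item If $a=0\neq b$, then $\nu=\mathrm{m}\otimes\nu^{(2)}$. If $b=0\neq a$, then $\nu=\nu^{(1)}\otimes\mathrm{m}$.
\item If $a=b=0$, then $\nu=\mathrm{m}_{c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nu=\nu_{r}^{\bb r}$, and let $\nu_{r}\to\nu_{\infty}$ along a subsequence. If $ab\neq0$, both means of $\nu_{\infty}$ have modulus one, so $\nu_{\infty}$ is a point mass. Then $\nu_{r}(st)\neq0$ for some $r$, and $c=\nu_{r}(st)^{r}\neq0$.

If $a=0\neq b$, the first marginal of $\nu_{\infty}$ has mean zero and the second is a point mass. By \eqref{zero}, $\nu_{\infty}^{\bb2}$ is invariant under rotations of the first coordinate. So is $\nu$, because $\nu=\nu_{\infty}^{\bb2}\bb\nu'$ for a limit point $\nu'$ of $\nu_{r}^{\bb(r-2)}$. The other half of (2) is symmetric.

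If $a=b=0$, apply \eqref{zero} to $\nu_{2}\bb\nu_{2}$. It shows that $\nu(s^{p}t^{q})=\ip{U(y)^{q}\xi}{U(x)^{-p}\xi}$ vanishes for $p\neq q$ and equals $c^{p}$ for $p=q\geq1$.
\end{proof}

\begin{thm}\label{khin}
For any $\nu\in\PT$, the following are equivalent:
\begin{enumerate}
\item $\nu$ is infinitely divisible.
\item $\nu$ is the limit of \eqref{row} for an infinitesimal array in $\PT$.
\item $\nu$ is the limit of \eqref{row} for such an array with $n$ equal entries in the $n$-th row.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2). The infinitely divisible measures form a closed set, so (2) implies (1) by Corollary \ref{wass}.

Assume (1). If both means of $\nu$ are nonzero, use its centered $n$-th roots. If only the first mean is zero, write $\nu^{(2)}$ as a rotation of $\sigma_{n}^{\boxtimes n}$ with $\sigma_{n}$ centered, and use $n$ copies of $\mathrm{b}_{n^{-1/4}}\otimes\sigma_{n}$ with that rotation. Since $\cos^{n}(n^{-1/4})\to0$, every limit point has first mean zero and second marginal $\nu^{(2)}$. It is infinitely divisible by the implication just proved, so it equals $\nu$ by Lemma \ref{class}. The case where only the second mean is zero is symmetric.

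Finally, let $\nu=\mathrm{m}_{c}$. Choose $\theta_{n}\in[0,\pi/2)$ with $\cos^{n}\theta_{n}=\max(|c|,1/n)$, so that $\theta_{n}\to0$. Use $n$ copies of the distribution of $(S,\overline{S}T)$, where $S$ and $T$ are independent with laws $\mathrm{b}_{n^{-1/4}}$ and $\mathrm{b}_{\theta_{n}}$. After a fixed rotation, the means of $s$, $t$, $st$ under \eqref{row} tend to $0$, $0$, $c$. Lemma \ref{class} again identifies every limit point with $\nu$.
\end{proof}

We can now complete the convergence criteria. Let $\{\mu_{nk}\}\subset\PT$ be infinitesimal, let $(z_{n1},z_{n2})\in\T^{2}$, and put
\[
\mu_{n}=\delta_{(z_{n1},z_{n2})}\bb\mu_{n1}\bb\cdots\bb\mu_{nk_{n}}.
\]
As in \cite{BW,HW}, set $b_{nk}^{(j)}=\exp\big(i\int_{|\arg\zeta|<1}\arg\zeta\,d\mu_{nk}^{(j)}(\zeta)\big)$. Let $\tau_{n}$ be the sum over $k$ of the rotations of $\mu_{nk}$ by $(1/b_{nk}^{(1)},1/b_{nk}^{(2)})$, and let
\[
\gamma_{nj}=z_{nj}\exp\Big(i\int\Im\zeta\,d\tau_{n}^{(j)}(\zeta)\Big)\prod_{k}b_{nk}^{(j)}.
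\]
Consider the following conditions, where measures are to converge weakly and all limits in (C) and (C$_{j}$) are to be finite.
\begin{enumerate}
\item[(C)] The measures $(1-\Re s)\,d\tau_{n}$ and $(1-\Re t)\,d\tau_{n}$ converge, and so do the numbers $\int\Im s\,\Im t\,d\tau_{n}$, $\gamma_{n1}$ and $\gamma_{n2}$.
\item[(C$_{j}$)] The measures $(1-\Re\zeta)\,d\tau_{n}^{(j)}(\zeta)$ and the numbers $\gamma_{nj}$ converge.
\item[(D$_{j}$)] $\sum_{k}\big(1-|m_{1}(\mu_{nk}^{(j)})|\big)\to\infty$.
\end{enumerate}
By \cite[Theorem 3.4]{HW}, (C) holds if and only if $\mu_{n}$ converges to a measure in $\PT^{\times}$. By \cite{BW}, (C$_{j}$) holds if and only if $\mu_{n}^{(j)}$ converges to a law $\nu_{j}$ with nonzero mean. In both cases these papers express the limit law through the limits in the condition.

\begin{thm}\label{crit}
The sequence $\mu_{n}$ converges weakly if and only if one of the following mutually exclusive cases occurs.
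\begin{enumerate}
\item \textup{(C)} holds. The limit then lies in $\PT^{\times}$.
\item \textup{(D$_{1}$)} and \textup{(C$_{2}$)} hold. The limit is then $\mathrm{m}\otimes\nu_{2}$.
\item \textup{(C$_{1}$)} and \textup{(D$_{2}$)} hold. The limit is then $\nu_{1}\otimes\mathrm{m}$.
\item \textup{(D$_{1}$)} and \textup{(D$_{2}$)} hold, and $z_{n1}z_{n2}\prod_{k}\int st\,d\mu_{nk}$ tends to some $c$. The limit is then $\mathrm{m}_{c}$.
\end{enumerate}
\end{thm}

\begin{proof}
The means of $s$, $t$ and $st$ are multiplicative. So the product in (4) is $\mu_{n}(st)$ and, by infinitesimality, (D$_{j}$) is equivalent to $m_{1}(\mu_{n}^{(j)})\to0$. Every limit point of $\mu_{n}$ is infinitely divisible, by Theorem \ref{khin}. If $\mu_{n}$ converges, then Lemma \ref{class} and the two results just quoted place us in one of the four cases, according to which means of the limit vanish. Conversely, (1) is sufficient by \cite{HW}. In each of the other cases, Lemma \ref{class} shows that the stated measure is the only limit point.
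\end{proof}

We return to general families and show that Theorem \ref{general} cannot be strengthened to $\mathscr{L}=\mathscr{I}$. Khintchine's theorem is known to fail in a similar way for monotone convolution \cite{FHS,SH}.

\begin{prop}\label{ce1}
If $d\geq2$, then $\mathscr{L}\not\subset\mathscr{I}$, however the generators are divided into left and right ones.
\end{prop}

\begin{proof}
We use two generators $x,y$ and let the others act trivially. Reversing all tensors if necessary, we may assume that $x$ is left. Consider laws with $\varphi(y)=1$ and $a=|\varphi(x)|^{2}\in(0,1)$. In a model, let $v^{\pm}$ be the normalized component of $u(x)^{\pm1}\xi$ orthogonal to $\xi$. Since $u(y)\xi=\xi$, we have
\[
B^{\pm}(\varphi):=\ip{u(y)v^{\pm}}{v^{\pm}}=\frac{\varphi(x^{\mp1}yx^{\pm1})-a}{1-a},\qquad|\ip{v^{+}}{v^{-}}|=\frac{a\,|\kappa(\varphi)|}{1-a}.
\]
Let $\varphi$ be a convolution of such laws $\varphi_{k}$. If $y$ is right, then $U(y)$ acts only on the last factor of a tensor, and \eqref{vec} gives
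\begin{equation}\label{avg}
\begin{split}
(1-a)B^{+}(\varphi)&=\sum_{k}(1-a_{k})B^{+}(\varphi_{k})\prod_{l>k}a_{l},\\
(1-a)B^{-}(\varphi)&=\sum_{k}(1-a_{k})B^{-}(\varphi_{k})\prod_{l<k}a_{l}.
\end{split}
\end{equation}
If $y$ is left, the two products over $l$ are interchanged. In either case, $B^{\pm}$ is unchanged by taking convolution powers.

Now take $k_{n}=2n$ and models on $\C^{2}$ with $\xi=(1,0)$. Let $u_{nk}(x)$ be the rotation through the angle $n^{-1/2}$. Let $u_{nk}(y)$ be $1$ for $k\leq n$ and $\operatorname{diag}(1,-1)$ for $k>n$. This array is infinitesimal. A limit point $\varphi\in\mathscr{L}$ of its row convolutions has $\varphi(y)=1$, $a=e^{-2}$ and $\kappa(\varphi)=-2$. By \eqref{avg},
\[
|B^{+}(\varphi)-B^{-}(\varphi)|=2\,\frac{e-1}{e+1}.
\]
Suppose that $\varphi=\psi_{r}^{\bb r}$ for every $r$. After rotating $\psi_{r}$ by a character whose $r$-th power is trivial, we have $\psi_{r}(y)=1$. In a model of $\psi_{r}$,
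\[
|\ip{v^{+}}{v^{-}}|=\frac{(2/r)e^{-2/r}}{1-e^{-2/r}}\longrightarrow1\qquad(r\to\infty).
\]
Hence $B^{+}(\psi_{r})-B^{-}(\psi_{r})\to0$. This is impossible, because $B^{\pm}(\psi_{r})=B^{\pm}(\varphi)$.
\end{proof}

\begin{prop}\label{ce2}
For six left generators there is an idempotent law outside $\mathscr{L}$. In particular, $\mathscr{I}\not\subset\mathscr{L}$.
\end{prop}

\begin{proof}
Call the generators $x_{i},y_{i}$, where $i\in\mathbb{Z}/3\mathbb{Z}$, and put $z_{i}=y_{i}x_{i}^{-1}$. Let $s_{ij}=-1$ if $j=i+1$, and $s_{ij}=1$ otherwise. Let $\mathscr{R}$ be the set of laws whose models satisfy
\[
\ip{\xi^{x_{i}}}{\xi^{x_{j}}}=\delta_{ij},\qquad u(z_{i})\xi=\xi,\qquad u(z_{i})\xi^{x_{j}}=s_{ij}\xi^{x_{j}}
\]
for all $i,j$. These conditions prescribe certain moments, so $\mathscr{R}$ is compact. It is nonempty, as one sees by taking $\xi$ and the $\xi^{x_{i}}$ to be an orthonormal basis of $\C^{4}$. In a product of two models with $u_{2}(z_{i})\xi_{2}=\xi_{2}$, the identity $U(z_{i})=\lambda_{1}(u_{1}(y_{i}))\lambda_{2}(u_{2}(z_{i}))\lambda_{1}(u_{1}(x_{i}))^{-1}$ gives
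\begin{equation}\label{zi}
U(z_{i})=u_{1}(z_{i})q_{1}^{x_{i}}\otimes1+u_{1}(z_{i})p_{1}^{x_{i}}\otimes u_{2}(z_{i})\qquad\text{on }H_{1}\otimes H_{2}.
\end{equation}
With \eqref{vec}, this shows that $\mathscr{R}$ is a semigroup. Being compact, it contains an idempotent $\varphi$.

Suppose that $\varphi\in\mathscr{L}$. The functions $r_{i}(\psi)=|\psi(x_{i+1}^{-1}x_{i+2})|$ are continuous and multiplicative. Their product $r$ vanishes at $\varphi$, and it tends to one uniformly along the rows of an infinitesimal array. Cut each row where the partial product of the values of $r$ first falls below $1/2$, and pass to a subsequence. We obtain $\varphi=\varphi_{1}\bb\varphi_{2}$ with $r(\varphi_{1})=1/2$.

The moments at $z_{i}$ and at $x_{i}^{-1}y_{i}=x_{i}^{-1}z_{i}x_{i}$ are also multiplicative, and they equal one for $\varphi$. So they have modulus one for both factors. Moving a character from $\varphi_{2}$ to $\varphi_{1}$, we may assume $\varphi_{2}(z_{i})=1$, so that \eqref{zi} holds. Moreover, $\xi_{1}^{x_{i}}$ is an eigenvector of $u_{1}(z_{i})$, so $u_{1}(z_{i})$ commutes with $q_{1}^{x_{i}}$. Applying $q_{1}^{x_{i}}\otimes1$ to the relation $U(z_{i})U(x_{j})\xi=s_{ij}U(x_{j})\xi$, we find
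\[
u_{1}(z_{i})\,q_{1}^{x_{i}}\xi_{1}^{x_{j}}=s_{ij}\,q_{1}^{x_{i}}\xi_{1}^{x_{j}}.
\]
The vectors $q_{1}^{x_{i}}\xi_{1}^{x_{j}}$ with $j=i+1$ and $j=i+2$ are therefore orthogonal. It follows that $r_{i}=r_{i+1}r_{i+2}$ at $\varphi_{1}$, for each $i$. Thus $r(\varphi_{1})=r(\varphi_{1})^{2}$, a contradiction.
\end{proof}

\end{document}
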